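\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts}

\newtheorem{theor}{Theorem}[section]
\def\beginProof{\par{\bf Proof: }}
\def\endProof{${\bf Q.E.D.}$\par}
\def\mtr#1{\overline{#1}}
\def\ar#1{\widehat{#1}}
\def\ch{{\rm ch}}
\def\Td{{\rm Td}}
\def\Tr{{\rm Tr}}
\def\CH{{\rm CH}}
\def\HH{{\cal H}}
\def\BZ{{\bf Z}}
\def\BQ{{\bf Q}}
\def\BR{{\bf R}}
\def\BC{{\bf C}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Arithmetic Pontrjagin classes of the Hodge bundle via theta bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive K\"ohler's formula for the arithmetic Pontrjagin classes of the Hodge
bundle from the ordinary arithmetic Riemann-Roch theorem, without any fixed point
formula and without inverting the prime $2$. The analytic step is an elementary
computation of the torsion form of a theta bundle.
\end{abstract}

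\section{Introduction}

This note gives a direct proof of the main theorem of \cite{K}, which expresses the
arithmetic Pontrjagin classes of the Hodge bundle of a principally polarized abelian
scheme by the numbers $\zeta'(1-2k)/\zeta(1-2k)$. The formula for a critical power of
$\ar c_1$ and the proportionality principle are algebraic consequences of this
theorem, and we derive them in the last section. The printed statement of the
proportionality principle needs a correction, which is explained there.

The proof in \cite{K} applies a fixed point formula in Arakelov geometry, conjectural
at that time, to the involution $-1$. The $K$-theoretical variant in \cite{K2} and the
generalization by Maillot and R\"ossler \cite{MR} rest on this formula as well. It
has since been established by combining the immersion theorem of Bismut and Ma for
equivariant torsion forms \cite{BM}, Tang's concentration theorem \cite{Tang} and the
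non-equivariant arithmetic Riemann-Roch theorem \cite{GRS}. Of these three results we
keep only the last. No group action occurs, so the result also holds at the prime $2$.

We apply Riemann-Roch to a theta bundle, as van der Geer did in the classical Chow
ring \cite{Geer}. K\"ohler mentions this possibility in the introduction of \cite{K},
expecting the analytic terms to be hard to compute. They turn out to require only
the inverse of a $2\times2$ block matrix and a beta integral. As the direct image is a
line bundle, the theorem then follows by taking the logarithm of the Riemann-Roch
formula. A theta bundle need not exist on a given abelian scheme, but there is a
canonical one on its tensor product with the lattice $E_8$. This reduction is in the
spirit of Zarhin's trick.

In degree zero, the torsion of line bundles on tori is known by work of Bost
\cite{Bost} and Berthomieu \cite{Be}. That the $R$-genus arises from a harmonic
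oscillator was discovered by Bismut \cite{B} in the context of short exact sequences.
The device of moving an operator once around the trace, which spares us any explicit
heat kernel, is taken from Gaudin's proof of Wick's theorem \cite{Ga}.

\section{Torsion forms of theta bundles}

Let $\pi:M\to B$ be a holomorphic family of principally polarized abelian varieties
of dimension $d$ over a complex manifold, and set $E:={\rm Lie}(M/B)^*$. Let
$\mtr\Theta$ be an Hermitian holomorphic line bundle on $M$ which induces the
polarization and admits an isometry $[2]^*\mtr\Theta\cong\mtr\Theta^{\otimes4}$. Then
$\Theta$ has no higher direct images, and $L:=\pi_*\Theta$ is a line bundle, which we
equip with the $L^2$-metric.

Locally on $B$ we have $M=B\times V/\Lambda$ as a $C^\infty$ family of groups, with
$V$ a real vector space, and the sections $B\times\{v\}$ are holomorphic. The
curvature $\rho$ of $\mtr\Theta$ is a constant $2$-form on $V$. Indeed, as
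$[2]^*\rho=4\rho$, a coefficient $f$ of $\rho$ with $j$ vertical indices satisfies
$f(y,2v)=2^{2-j}f(y,v)$. Being bounded and continuous in $v$, it vanishes for $j<2$
and is independent of $v$ for $j=2$. It is then independent of $y$ because $d\rho=0$.

The form $i\rho=2\pi c_1(\mtr\Theta)$ makes $\pi$ a K\"ahler fibration and defines
the metric $\rho(v,\bar w)$ on $E^*=V^{1,0}$. The horizontal distribution is
integrable and $\rho$ vanishes on it. Thus the Bismut superconnection on the
fibrewise Dolbeault complex of $\Theta$ is just
$$
A_t=\nabla+\sqrt t\,Q,\qquad Q:=\mtr\partial+\mtr\partial^*,
$$
where $\nabla$ is the horizontal part of the Chern connections, and the number
operator $N$ is the usual one, acting as $q$ on $(0,q)$-forms. Set
$\av{F}:=\Tr_s\,Fe^{-A_t^2}$, and let $\phi$ multiply $2p$-forms on $B$ by
$(2\pi i)^{-p}$.

We recall the construction of the torsion form (\cite[Th. 2.9]{BGS},
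\cite[\S3]{BK}). The form $\phi\av1$ is a closed sum of $(p,p)$-forms, and
\begin{equation}\label{trans}
\frac{\partial}{\partial t}\phi\av1
=-\frac1t\,\frac{\mtr\partial\partial}{2\pi i}\phi\av N,
\qquad \lim_{t\to\infty}\phi\av1=\ch(\mtr L)\,.
\end{equation}
Write ${\cal M}[f](s):=\Gamma(s)^{-1}\int_0^\infty f(t)t^{s-1}dt$, where the
integrals over $(0,1)$ and $(1,\infty)$ are continued separately to $s=0$. Then the
torsion form is
$$
T(\pi,\mtr\Theta):=-{\cal M}[\phi\av N]'(0)\,.
$$
Set $\HH_m:=\sum_{j=1}^m\frac1j$. The $R$-genus of Gillet and Soul\'e is represented by
$$
R(\mtr E):=\sum_{m\ {\rm odd}}\big(2\zeta'(-m)+\HH_m\zeta(-m)\big)\ch(\mtr E)^{[m]}\,.
$$

\begin{theor}\label{torsion}
One has $T(\pi,\mtr\Theta)=-\ch(\mtr L)\,\tau$, where $\tau$ is a real linear
combination of the forms $\ch(\mtr E)^{[m]}$ whose terms with $m$ odd add up to
$\frac12R(\mtr E)$.
\end{theor}
\beginProof
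{\it Commutators.} Let $e$ be a local unitary frame of $V^{1,0}\subset V\otimes\BC$,
written as a column. Differentiating in the trivial bundle $V\otimes\BC$ gives
$$
de=\alpha e+\bar\theta\bar e,\qquad d\bar e=\theta e+\bar\alpha\bar e
$$
with matrices $\alpha,\theta$ of $1$-forms on $B$. As $\rho$ is constant and
$E^*=(V\otimes\BC)/V^{0,1}$ holomorphically, $\alpha$ is the matrix of the Chern
connection of $\mtr E^*$. By $d^2e=0$ its curvature is
$\Omega:=d\alpha-\alpha\alpha=\bar\theta\theta$. In particular
$\phi\Tr\,\Omega^m=m!\,\ch(\mtr E)^{[m]}$.

Fix $y\in B$ and choose the frame such that $\alpha$ vanishes at $y$. With $e^j$ the
dual frame, consider the columns of operators
$$
b_j:=\nabla^\Theta_{\bar e_j},\qquad b_j^*=-\nabla^\Theta_{e_j},\qquad
\psi_j:=\bar e^j\wedge,\qquad\psi_j^*=\iota_{\bar e_j}\,.
$$
All brackets will be supercommutators. The only non-zero brackets among these
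operators come from $[b_j,b_k^*]=[\psi_j,\psi_k^*]=\delta_{jk}$, and we have
$Q=\sum(\psi_jb_j+\psi_j^*b_j^*)$ and $N=\sum\psi_j\psi_j^*$. Hence
$$
[Q,\psi]=b^*,\qquad[Q,\psi^*]=b,\qquad[Q,b]=-\psi^*,\qquad[Q,b^*]=\psi\,.
$$
Since $\rho$ has no horizontal or mixed components, we find at $y$
$$
[\nabla,\psi]=[\nabla,\psi^*]=0,\qquad[\nabla,b]=-\theta b^*,\qquad
[\nabla,b^*]=-\bar\theta b\,.
$$
For the same reason $\nabla^2$ is the curvature of the exterior algebra of
$(V^{0,1})^*\cong V^{1,0}$, so $[\nabla^2,\psi]=\Omega\psi$ and $[\nabla^2,b]=0$. For
$H:=A_t^2=tQ^2+\sqrt t\,[\nabla,Q]+\nabla^2$ the Jacobi identity now yields
\begin{equation}\label{comm}
[H,\xi]=K\xi,\qquad\text{where}\quad
\xi:=\begin{pmatrix}\psi\\ b\end{pmatrix},\quad
K:=\begin{pmatrix}t+\Omega&-\sqrt t\,\bar\theta\\ \sqrt t\,\theta&-t\end{pmatrix}.
\end{equation}

{\it The supertrace.} By (\ref{comm}), both $e^{-rK}\xi e^{-rH}$ and $e^{-rH}\xi$
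solve the heat equation for $H$ in the variable $r$, with initial value $\xi$. Thus
$\xi e^{-H}=e^Ke^{-H}\xi$. As $e^{-H}$ is smoothing, the supertrace is cyclic on the
following products, and
$$
\av{[\xi,\psi_k^*]}=\av{\xi\psi_k^*}-\Tr_s\,\xi e^{-H}\psi_k^*
=(1-e^K)\av{\xi\psi_k^*}\,.
$$
The left hand side is $\av1$ times the $k$-th unit vector. The matrix $K$ belongs to
the finite-dimensional algebra of matrices over $\Lambda T_y^*B$ and has spectrum
$\{\pm t\}$. So $1-e^K$ is invertible, and $\av N$ equals $\av1$ times the trace of
the upper left block of
$$
(1-e^K)^{-1}=\frac12-\sum_{\lambda\in2\pi i\BZ}(K+\lambda)^{-1}\,.
$$
This is the partial fraction expansion of $(1-e^z)^{-1}$, with $\lambda$ and
$-\lambda$ summed together. The upper left block of $(K+\lambda)^{-1}$ is the inverse
of a Schur complement, namely
$$
\Big(t+\lambda+\Omega+\frac{t\,\Omega}{\lambda-t}\Big)^{-1}
=\frac{t-\lambda}{t^2-\lambda^2-\lambda\Omega}\,.
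$$
Expanding in powers of $\Omega$ we obtain
\begin{equation}\label{N}
\phi\av N=\phi\av1\sum_{m\geq0}m!\,f_m(t)\,\ch(\mtr E)^{[m]}
\end{equation}
with
$$
f_0(t)=\frac1{1-e^t},\qquad
f_m(t)=\sum_{\lambda\neq0}\frac{(\lambda-t)\lambda^m}{(t^2-\lambda^2)^{m+1}}
\quad(m\geq1)\,.
$$
The form (\ref{N}) is a closed sum of $(p,p)$-forms. By (\ref{trans}), $\phi\av1$ is
therefore independent of $t$ and equal to $\ch(\mtr L)$.

{\it The Mellin transform.} We have ${\cal M}[f_0]=-\zeta$. For $m\geq1$ the function
$f_m$ is real, smooth on $[0,\infty)$ and $O(t^{-m})$ at infinity. Thus
$T(\pi,\mtr\Theta)=-\ch(\mtr L)\tau$ with
$\tau=\sum_m m!\,{\cal M}[f_m]'(0)\,\ch(\mtr E)^{[m]}$. For $m=2k-1$ the odd powers of
$\lambda$ cancel to give
$$
f_m(t)=2(-1)^k\sum_{n\geq1}\frac{(2\pi n)^{2k}}{(t^2+4\pi^2n^2)^{2k}}\,.
$$
For $0<{\rm Re}\,s<1$ we may integrate term by term. The beta integral and the
functional equation of $\zeta$ give
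\begin{align*}
m!\,{\cal M}[f_m](s)
&=(-1)^k(2\pi)^{s-2k}\zeta(2k-s)\frac{\Gamma(\frac s2)\Gamma(2k-\frac s2)}{\Gamma(s)}\\
&=\frac{\zeta(s-m)}{\cos\frac{\pi s}2}\cdot
\frac{\Gamma(1+\frac s2)\Gamma(2k-\frac s2)}{\Gamma(1+s)\Gamma(2k-s)}\,.
\end{align*}
As $\frac{\Gamma'}\Gamma(2k)-\frac{\Gamma'}\Gamma(1)=\HH_m$, the derivative at $s=0$
is $\zeta'(-m)+\frac12\HH_m\zeta(-m)$.
\endProof

\medskip
{\bf Remark: }In \cite{GRS} the torsion form is taken with respect to a K\"ahler form
on the total space. If $\eta$ is a K\"ahler form on $B$, then $i\rho+\pi^*\eta$ is such
a form, and it gives the same torsion. Indeed $A_t$ is unchanged, while $N$ changes by
a constant multiple of $\eta/t$. This contributes nothing, because $\av1$ is
independent of $t$ and ${\cal M}[1/t]=0$.

\section{Abelian schemes and the Riemann-Roch theorem}

We refer to \cite{Soule} for arithmetic Chow rings and characteristic classes. An
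arithmetic variety $Y$ is a regular integral scheme, flat and quasi-projective over a
regular arithmetic ring $D$. All identities are meant in $\ar\CH^*(Y)_\BQ$. The map
$a$ sends $(p-1,p-1)$-forms modulo ${\rm Im}\,\partial+{\rm Im}\,\mtr\partial$ to
$\ar\CH^p(Y)$. If $\omega(x)$ denotes the curvature form of a class $x$, then
$x\cdot a(\beta)=a(\omega(x)\beta)$ and $\omega(a(\beta))=dd^c\beta$. In particular
$a(\beta)a(\beta')=0$ if $\beta$ is closed.

We use the arithmetic Riemann-Roch theorem in the following form (\cite[Th. 3.2]{GRS}
for $D=\BZ$; \cite{BFL1,BFL2} for any $D$). Let $\pi:X\to Y$ be a smooth projective
map of arithmetic varieties, let $X(\BC)$ carry a conjugation invariant K\"ahler
metric, and let $\mtr F$ be an Hermitian vector bundle on $X$ without higher direct
images. Then
\begin{equation}\label{RR}
\ar\ch(\pi_*F,\|\cdot\|_{L^2})-a(T(\pi,\mtr F))
=\pi_*\Big(\ar\ch(\mtr F)\,\ar\Td(\mtr{T\pi})\,\big(1-a(R(\mtr{T\pi}))\big)\Big)\,.
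\end{equation}

Now let $\pi:X\to Y$ be a principally polarized abelian scheme of relative dimension
$d\geq1$. Equip the Hodge bundle $E={\rm Lie}(X/Y)^*$ with the metric given fibrewise
by the polarization, as in section 2. The polarization identifies $E^*$ with
$R^1\pi_*{\cal O}$ by $e_j\mapsto\pm\iota_{e_j}\rho=\pm\bar e^j$, and the fibres have
volume $1$ for the measure $(i\rho/2\pi)^d/d!$ defining $L^2$-metrics. So
$\mtr E=(R^1\pi_*{\cal O},\|\cdot\|_{L^2})^*$ is the Hermitian bundle considered in
\cite{K}. Its {\bf arithmetic Pontrjagin classes} $\ar p_k(\mtr E)\in\ar\CH^{2k}(Y)_\BQ$
are defined by $\sum_k(-1)^k\ar p_k(\mtr E)=\ar c(\mtr E)\,\ar c(\mtr E^*)$.

\begin{theor}\label{main}
For any principally polarized abelian scheme over an arithmetic variety and any
$k\geq1$,
\begin{align}
\ar\ch(\mtr E)^{[2k]}
&=-\Big(\frac{\zeta'(1-2k)}{\zeta(1-2k)}+\frac{\HH_{2k-1}}2\Big)\,
a\big(\ch(\mtr E)^{[2k-1]}\big)\,,\label{chern}\\
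\ar p_k(\mtr E)
&=(-1)^k\Big(\frac{2\zeta'(1-2k)}{\zeta(1-2k)}+\HH_{2k-1}\Big)(2k-1)!\,
a\big(\ch(\mtr E)^{[2k-1]}\big)\,,\label{pont}
\end{align}
where the real factors are understood to stand inside $a$.
\end{theor}
\beginProof
Assume first that the polarization is induced by a symmetric line bundle $\Theta$,
trivialized along the zero section. The theorem of the cube gives an isomorphism
$[2]^*\Theta\cong\Theta^{\otimes4}$, which is an isometry for the canonical metric on
$\Theta$ (\cite{MB}). As $[2]$ has degree $4^d$, the projection formula shows
$$
4^j\pi_*\ar c_1(\mtr\Theta)^j=\pi_*[2]^*\ar c_1(\mtr\Theta)^j
=4^d\pi_*\ar c_1(\mtr\Theta)^j\,.
$$
So $\pi_*\ar c_1(\mtr\Theta)^j$ vanishes for $j\neq d$. For $j=d$ it is the fibre
degree $d!$, hence $\pi_*\ar\ch(\mtr\Theta)=1$. Since $\mtr{T\pi}=\pi^*\mtr E^*$ and
$R$ is odd, Theorem \ref{torsion} turns (\ref{RR}) for $\mtr F=\mtr\Theta$ into
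$$
e^{\ar c_1(\mtr L)}\,(1+a(\tau))=\ar\Td(\mtr E^*)\,\big(1+a(R(\mtr E))\big)\,.
$$
Take logarithms, using
$\log\frac x{1-e^{-x}}=\frac x2+\sum_{k\geq1}\zeta(1-2k)\frac{x^{2k}}{(2k)!}$. This gives
$$
\ar c_1(\mtr L)+a(\tau)=-\frac12\ar c_1(\mtr E)
+\sum_{k\geq1}\zeta(1-2k)\,\ar\ch(\mtr E)^{[2k]}+a(R(\mtr E))\,.
$$
The part of degree $2k$ reads
$\zeta(1-2k)\ar\ch(\mtr E)^{[2k]}=-\frac12a(R(\mtr E)^{[2k-1]})$, which is
(\ref{chern}).

In general, let $\mu:X\to X^\vee$ be the polarization and let $P$ be the pullback of
the Poincar\'e bundle to $X\times_YX$ by $1\times\mu$. Let $q=(q_{ij})$ be the Cartan
matrix of $E_8$. It is symmetric and positive definite with $q_{ii}=2$ and $\det q=1$.
On the fibre power $X^8$ set
$$
\Theta:=\bigotimes_i({\rm pr}_i,{\rm pr}_i)^*P\otimes
\bigotimes_{i<j}({\rm pr}_i,{\rm pr}_j)^*P^{\otimes q_{ij}}\,.
$$
This bundle is symmetric and trivialized along the zero section. The associated
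homomorphism $X^8\to(X^\vee)^8$ is $(q_{ij}\mu)$. It is a polarization because $q$ is
positive definite, and it is principal because $\det q=1$. Thus (\ref{chern}) holds for
$X^8$. The Lie algebra of $X^8$ with its metric is $\mtr E^*\otimes(\BZ^8,q)$, and
$\ar\ch(\BZ^8,q)=8-a(\log\det q)=8$. So both sides of (\ref{chern}) for $X^8$ are $8$
times those for $X$, and (\ref{chern}) holds for $X$.

Finally, products of the classes (\ref{chern}) vanish. Hence
$$
\ar c(\mtr E)\ar c(\mtr E^*)=\exp\Big(-2\sum_{k\geq1}(2k-1)!\,\ar\ch(\mtr E)^{[2k]}\Big)
=1-2\sum_{k\geq1}(2k-1)!\,\ar\ch(\mtr E)^{[2k]}\,,
$$
and (\ref{pont}) follows.
\endProof

\medskip
{\bf Remark: }In \cite{K} the involution $-1$ is assumed to come from an action of
$\mu_2$, and the bracket in (\ref{pont}) has an additional summand
$-2\log2/(1-4^{-k})$. That assumption forces $2$ to be a unit on $Y$: on a fibre of
characteristic $2$ the connected group $\mu_2$ would act trivially by rigidity, and yet
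with non-trivial weight on the Lie algebra. The arithmetic divisor of the unit $2$ then
shows $a(\log2)=0$, whence $a(\log2\cdot\ch(\mtr E))=a(\log2)\,\ar\ch(\mtr E)=0$. So
Theorem \ref{main} contains the formula of \cite{K}.

\section{The critical power and the proportionality principle}

The deductions in this section follow those in \cite{K}. As there, $\gamma$ denotes the
$(d-1,d-1)$-form constructed in \cite{Ktori} from an Epstein zeta function. It satisfies
\begin{equation}\label{top}
\ar c_d(\mtr E)=a(\gamma)
\end{equation}
by \cite[eq. (7.8)]{Ktori}, which is the non-equivariant Riemann-Roch formula for
${\cal O}_X$.

For variables $u_j$ of degree $j$, regarded as Chern classes, let $p_k(u)$ denote the
Pontrjagin polynomials and $s_m(u)=m!\,\ch^{[m]}(u)$ the power sums. Let $B_n$ be the
Lagrangian Grassmannian of $\BZ^{2n}$ and let $\mtr S$ be its tautological bundle of
rank $n$, both with their invariant metrics. The ring
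$$
R_d:=\BQ[u_1,\dots,u_d]/(p_1(u),\dots,p_d(u),u_d)
$$
is the rational cohomology ring of $B_{d-1}(\BC)$. Thus it vanishes above degree
$\ell:=d(d-1)/2$, and it is spanned by $u_1^\ell$ in degree $\ell$. Applying $\omega$ to
(\ref{pont}) and (\ref{top}) gives $p_k(\mtr E)=0$ and $c_d(\mtr E)=dd^c\gamma$.
Therefore the map $f\mapsto a(f(\mtr E))$, given by substituting the Chern forms into a
real polynomial $f$, factors through $R_d\otimes\BR$.

\begin{theor}
There are a real number $r_d$ and a polynomial $g$ of degree $(d-1)(d-2)/2$, depending
only on $d$, such that
$$
\ar c_1(\mtr E)^{\ell+1}=a\big(r_d\,c_1(\mtr E)^{\ell}+g(\mtr E)\gamma\big)\,.
$$
\end{theor}
\beginProof
Write $u_1^{\ell+1}=\sum_kg_kp_k(u)+gu_d$ with homogeneous rational polynomials
$g_k,g$, and substitute $\ar c_j(\mtr E)$ for $u_j$. By (\ref{pont}) and (\ref{top})
the result is $a(f(\mtr E)+g(\mtr E)\gamma)$ with $f$ real of degree $\ell$. In
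$R_d\otimes\BR$ the polynomial $f$ is a multiple of $u_1^\ell$.
\endProof

\medskip
To compare $Y$ with the compact dual, set
$$
z:=\sum_{k=1}^{d-1}\frac{\zeta'(1-2k)}{\zeta(1-2k)}\,s_{2k-1}(\mtr E),\qquad
\ar C:=\ar c(\mtr E)\,(1-a(z))\,.
$$
Let $I_n$ be the ideal generated by the homogeneous components $\ar C_j$ with $j>n$.

\begin{theor}\label{prop}
For every $n$, and in particular for $n=d-1$, there is a graded ring homomorphism on
the Arakelov Chow ring
$$
h:\CH^*(\mtr B_n)_\BQ\to\ar\CH^*(Y)_\BQ/I_n
$$
with $h(\ar c(\mtr S))=\ar C$ and $h(a(c(\mtr S)))=a(c(\mtr E))$. For $n>\ell$ one has
$I_n=0$.
\end{theor}
\beginProof
Consider the ring $\BZ[\ar u_1,\dots,\ar u_n]\oplus\BR[u_1,\dots,u_n]$, whose second
summand is an ideal of square zero on which $\ar u_j$ acts as $u_j$. By Tamvakis
\cite[Th. 1]{Tam}, the map $\ar u_j\mapsto\ar c_j(\mtr S)$, $f(u)\mapsto a(f(\mtr S))$
identifies $\CH^*(\mtr B_n)$ with the quotient by the relations
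$$
p_k(u)\,\BR[u_1,\dots,u_n]=0,\qquad p_k(\ar u)=(-1)^k\HH_{2k-1}s_{2k-1}(u)
\qquad(1\leq k\leq n)\,.
$$
Define $h(\ar u_j):=\ar C_j$ and $h(f(u)):=a(f(\mtr E))$. This is multiplicative because
$\omega(\ar C_j)=c_j(\mtr E)$. For $j>n$ both $\ar C_j$ and
$a(c_j(\mtr E)\beta)=\ar C_j\,a(\beta)$ lie in $I_n$, so we may check the relations
without truncating at $n$.

The first relations hold as $p_k(\mtr E)=0$. For the others, note that $s_m=0$ in $R_d$
for $m>2d-2$. Indeed, with $c(x)=\sum u_jx^j$ and $u_0=1$, the series
$\sum(-1)^{m-1}s_mx^m=xc'(x)/c(x)=xc'(x)c(-x)$ has degree at most $2d-2$. As $a(z)$ has
only components of even degree, (\ref{pont}) now gives
$$
\ar C\cdot\sum_j(-1)^j\ar C_j=\ar c(\mtr E)\ar c(\mtr E^*)(1-2a(z))
=1+\sum_{k\geq1}\HH_{2k-1}\,a(s_{2k-1}(\mtr E))\,,
$$
as required. If $j>n>\ell$, then $j>d$. So $\ar C_j=a(f(\mtr E))$ with $f$ of degree
$j-1>\ell$, and this class vanishes.
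\endProof

\medskip
{\bf Remark: }In \cite{K} this theorem is printed for $n=d-1$, with $1+a(z)$ in place of
$1-a(z)$ and with the ideal $(a(\gamma))$ in place of $I_{d-1}$. We do not claim it in
that form. The proof given there also produces the minus sign. As for the ideal,
$\ar c_j(\mtr S)$ vanishes for $j>n$, so $I_n$ is the smallest ideal for which a graded
homomorphism with $h(\ar c(\mtr S))=\ar C$ can exist.

The difference already matters for $d=2$. With either sign, the printed formula implies
in degree $2$ that $a(\zeta'(-1)c_1(\mtr E))$ is a rational multiple of $a(\gamma)$. On
the moduli scheme of abelian surfaces with level $4$ structure this multiple must be zero,
because $dd^c\gamma=\frac12c_1(\mtr E)^2\neq0$. Restricting to a complete curve and pushing
forward to some ${\rm Spec}\,\BZ[1/m]$, one would conclude that $\zeta'(-1)$ is a rational
linear combination of logarithms of primes.

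\end{document}
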